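\documentclass[a4paper,11pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\del}{\partial}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scp}[1]{\langle{#1}\rangle}
\newcommand{\CP}{\C P^2}
\newcommand{\CPbar}{\overline{\C P^2}}

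\begin{document}

\title{Classification of boundary Lefschetz fibrations over compact surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a closed four-manifold admits a boundary Lefschetz fibration over some compact surface with boundary if and only if it is either a connected sum of copies of $S^1\times S^3$, $S^2\times S^2$, $\CP$ and $\CPbar$ with non-negative Euler characteristic, or a blow-up of a circle sum of lens space bundles over the circle, taken along cores. The first alternative holds whenever the fibration is relatively minimal and has a singular fibre. Unless the base is a pair of pants, it holds if and only if the fundamental group is free. For these connected sums we also determine which bases occur, and when the fibration can be chosen to give a stable generalized complex structure.
\end{abstract}

\maketitle
\tableofcontents

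\section{Introduction}

Generalized complex structures, which originate in the work of Hitchin \cite{Hit} and Gualtieri \cite{Gua}, include complex and symplectic structures as extreme cases, and both extremes can occur on the same connected manifold. The mildest form of this phenomenon is displayed by stable structures \cite{CG}. In dimension four these are symplectic away from an embedded surface, the type change locus, and complex along it.

Cavalcanti and Klaasse showed that stable structures can be produced from boundary Lefschetz fibrations. These are torus fibrations with Lefschetz singularities over a surface with boundary, whose fibres collapse to circles over the boundary.

\begin{theorem*}[{\cite[Theorem 7.1]{CK}}]
Let $f\colon X^4\to\Sigma^2$ be a boundary Lefschetz fibration. If $\cD=f^{-1}(\del\Sigma)$ is co-orientable and the regular fibre is nonzero in $H_2(X\setminus\cD;\R)$, then $X$ has a stable generalized complex structure with type change locus $\cD$.
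\end{theorem*}

This raises the question of which four-manifolds carry such a fibration. Behrens, Cavalcanti and Klaasse answered it for the simplest base.

\begin{theorem*}[\cite{BCK}]
The four-manifolds with a boundary Lefschetz fibration over the disc are $(S^1\times S^3)\#n\CPbar$, $\#m(S^2\times S^2)$ and $\#m\CP\#n\CPbar$. The surface $\cD$ is co-orientable in the first family, and in the other two it is co-orientable exactly when $m$ is odd.
\end{theorem*}

We are not aware of a classification over any other base; see \cite[Section 2.4]{CW} for a recent account. There are, however, examples and related results. Cavalcanti, Klaasse and Witte \cite{CKW} constructed fibrations on all connected sums of $S^1\times S^3$, $S^2\times S^2$, $\CP$ and $\CPbar$ with non-negative Euler characteristic. Leung and Symington \cite{LS} classified almost toric four-manifolds, where an integral affine structure severely restricts the base. When there are no singular fibres and the monodromy is trivial, the total space carries a torus action. Such actions were studied by Orlik and Raymond \cite{OR}, Pao \cite{Pao} and Melvin \cite{Mel}, and we make no claim of novelty in that special case.

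In this paper we allow any base and any monodromy. Call a four-manifold \emph{standard of rank $r$} if it is a connected sum of $r$ copies of $S^1\times S^3$ and any number of copies of $S^2\times S^2$, $\CP$ and $\CPbar$. We need one more family. Take finitely many mapping tori of lens spaces, including $S^3$ and $S^1\times S^2$, whose monodromies are linear and preserve both Heegaard solid tori. A \emph{lens sum} is a connected manifold obtained from these by circle sums along cores of the solid tori (Definition~\ref{D:lens sum}). Our main result is the following (Theorem~\ref{T:main}).

\begin{theorem*}
Let $f\colon X^4\to\Sigma^2$ be a boundary Lefschetz fibration and let $r=b_1(\Sigma)$. Then $X$ is diffeomorphic to one of the following manifolds:
\begin{enumerate}
\item $\#r(S^1\times S^3)\,\#m(S^2\times S^2)$ with $m\geq r-1$;
\item $\#r(S^1\times S^3)\,\#m\CP\,\#n\CPbar$ with $m+n\geq 2r-2$;
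\item $W\#n\CPbar$, where $W$ is a lens sum.
\end{enumerate}
Each of the following conditions implies that $X$ is as in \emph{(1)} or \emph{(2)}:
\begin{enumerate}
\item[(a)] $f$ is relatively minimal and has a singular fibre;
\item[(b)] $1-b_1(X)+b_2^+(X)\neq0$;
\item[(c)] $\pi_1(X)$ is free and $\Sigma$ is neither a disc nor a pair of pants.
\end{enumerate}
The number of components of $\cD$ which are not co-orientable is congruent to $1-b_1(X)+b_2^+(X)$ modulo~$2$.
\end{theorem*}

The list is sharp. Every manifold on it admits a boundary Lefschetz fibration. Those in (1) and (2) admit one over every surface with first Betti number $r$, with any pattern of co-orientability allowed by the congruence (Corollary~\ref{C:realisation}). Over the disc, case (3) consists of the standard manifolds $(S^1\times S^3)\#n\CPbar$.

Two points remain open. We do not know whether the pair of pants has to be excluded in (c). For one explicit family over this base we only prove that $X\#(S^2\times S^2)$ is standard (Remark~\ref{R:pants}). Also, we do not decide which lens sums with non-free fundamental group are diffeomorphic to each other.

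The proof in \cite{BCK} rests on Hayano's normal form for monodromy factorisations over the disc \cite{Hay}. We use instead a system of walls in the base, modelled on the Farey tessellation. This is a variant of the charts of Kamada, Matsumoto, Matumoto and Waki \cite{KMMW}, which were also used in \cite{BK,Hay}. The walls show that every singular fibre can be blown down or traded for a corner of the base, as in \cite{Sym,CKW}. They also locate three-spheres along which $X$ splits. When they do not, we change the fibration without changing $X$, using that the square of the Gluck twist \cite{Glu} is isotopic to the identity. This last idea is modelled on Montesinos's work on the unknotted torus in $S^4$ \cite{Mon} and on Pao's changes of torus action \cite{Pao}.

\subsection*{Organization of the paper}
In Section~\ref{S:blf} we encode boundary Lefschetz fibrations by diagrams on the base and explain how to cut and reglue them. In Section~\ref{S:classification} we first remove the singular fibres. We then treat diagrams with corners, by induction on the first Betti number of the base, and diagrams without corners. The main theorem and its converse come last.

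\section{Boundary Lefschetz fibrations}\label{S:blf}

This section recalls the definitions and sets up the operations used later. Four-manifolds are smooth and oriented, and $\cong$ denotes an orientation-preserving diffeomorphism. The base $\Sigma$ is always a compact connected oriented surface with nonempty boundary.

\begin{definition}[\cite{CK}]
Let $X$ be a closed connected four-manifold. A smooth surjection $f\colon X\to\Sigma$ with connected fibres is a \emph{boundary Lefschetz fibration} if it is a Lefschetz fibration over the interior of $\Sigma$, and near each point of $\cD=f^{-1}(\del\Sigma)$ it has the form
\[
f(x_1,x_2,x_3,x_4)=(x_1^2+x_2^2,\,x_3),
\]
where $\del\Sigma$ is the zero set of the first coordinate.
\end{definition}

As in \cite{BCK}, we have built in that the fibres are connected, which can be achieved by passing to a cover of the base. We also assume that each fibre contains at most one critical point.

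By \cite[Proposition 5.15]{CK}, a neighbourhood of $\cD$ can be identified with a disc bundle over $\cD$ in such a way that $f$ is given by the squared norm and the circle bundle $\cD\to\del\Sigma$. Hence regular fibres are tori, and $\chi(X)\geq0$ is the number of singular fibres. A fibre near $\del\Sigma$ contains a distinguished essential curve which bounds a normal disc of $\cD$, the \emph{boundary vanishing cycle}.

The following definition extends that of \cite{BCK} to any base.

\begin{definition}[Relative minimality]
A boundary Lefschetz fibration is \emph{relatively minimal} if no vanishing cycle is null-homotopic, and there is no embedded path from a critical value to $\del\Sigma$ along which the Lefschetz and boundary vanishing cycles agree.
\end{definition}

A null-homotopic vanishing cycle corresponds to a $(-1)$-sphere in a fibre. Such spheres can be blown down, or created by blowing up a regular point, without affecting $\cD$.

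\subsection{Vanishing cycles and monodromy}

A \emph{slope} in a lattice of rank two is a primitive vector up to sign. Slopes in $H_1(T^2)$ correspond to essential simple closed curves. We choose the sign of the intersection pairing so that the anticlockwise monodromy around a critical value with vanishing cycle $v$ is
\[
\tau_v(w)=w+\scp{w,v}v .
\]
Two slopes $a,b$ are \emph{dual} if $\scp{a,b}=\pm1$.

It will be essential to let the base have corners. A \emph{side} is a component of the complement of the corners in $\del\Sigma$.

\begin{definition}[Diagrams]
A \emph{diagram} $\sB$ consists of
\begin{enumerate}
\item a surface $\Sigma$, possibly with corners, and finitely many interior points called \emph{nodes};
\item a local system $\Lambda$ of oriented lattices of rank two on the complement of the nodes, whose monodromy around each node is $\tau_v$ for a slope $v$, the \emph{label} of the node;
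\item a locally constant slope along each side, the \emph{label} of the side, such that the two labels at each corner are dual.
\end{enumerate}
A diagram is \emph{plain} if it has neither nodes nor corners.
\end{definition}

A boundary Lefschetz fibration with no null-homotopic vanishing cycle has a diagram without corners. Here $\Lambda$ is the first homology of the regular fibres, extended to $\del\Sigma$, and the labels are the vanishing cycles.

Conversely, a diagram has a \emph{total space} $X(\sB)$. Start from the torus bundle $(\Lambda\otimes\R)/\Lambda$ over the complement of small discs around the nodes. Over each disc glue in a standard neighbourhood of a nodal fibre by a fibre-preserving map. Over each side divide the fibres by the circle subgroup given by the label, and collapse the fibre over each corner to a point. The projection to $\Sigma$ is modelled on $(|z_1|^2,|z_2|^2)$ near such a point, as in \cite{GaS,CKW}. If there are no corners, it is a boundary Lefschetz fibration. We call the circle over a point of a side a \emph{core}.

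\begin{lemma}\label{L:total space}
The manifold $X(\sB)$ depends only on $\sB$. If $\sB$ is the diagram of a boundary Lefschetz fibration on $X$, then $X\cong X(\sB)$.
\end{lemma}

\begin{proof}
We follow the handle description in \cite{BCK}, which applies equally to $X$ and to $X(\sB)$. Over the complement of a collar of $\del\Sigma$ we have a genus one Lefschetz fibration. Its base has nonempty boundary, so it is determined by its monodromy \cite{Mat,GS}.

The preimage of the collar is a regular neighbourhood of the preimage $\cD$ of $\del\Sigma$. Choose one normal disc of $\cD$ over each side. Neighbourhoods of these discs are $2$-handles, attached along the labels with the fibre framing. What is left of $\cD$ collapses to a graph, so what is left of its neighbourhood is a union of $1$-handlebodies. Every diffeomorphism of the boundary of a four-dimensional $1$-handlebody extends over it \cite{Cerf,LP}, so the way these are attached does not matter.
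\end{proof}

We record co-orientability by a sign. Travel once along a component $Z$ of $\del\Sigma$, following the boundary orientation and carrying a vector which represents the label. At a corner, replace the current vector $a$ by the representative $b$ of the next label with $\scp{a,b}=1$. The vector returns multiplied by a sign $\eps(Z)$, and we put
\[
\eps(\sB)=\prod_Z\eps(Z).
\]
If $Z$ has no corners, then $\eps(Z)=1$ exactly when the component of $\cD$ over $Z$ is co-orientable.

For a plain diagram, let $V\subset\Lambda$ be the smallest local subsystem containing the labels, and let $Q(\sB)$ be a stalk of $\Lambda/V$.

\begin{lemma}\label{L:pi1}
If $\sB$ is plain, then $\pi_1(X(\sB))\cong Q(\sB)\rtimes\pi_1(\Sigma)$, and $Q(\sB)$ is cyclic, generated by any core. If $\Sigma$ is not a disc, then $\pi_1(X(\sB))$ is free if and only if $Q(\sB)=0$.
\end{lemma}

\begin{proof}
The torus bundle has a section, so its fundamental group is $\Z^2\rtimes\pi_1(\Sigma)$. Passing to $X(\sB)$ kills the normal subgroup generated by the labels, which is a stalk of $V$. A core over a side with label $a$ generates $\Lambda/\Z a$, and hence $Q(\sB)$. Finally, the only free group with a nontrivial cyclic normal subgroup is $\Z$, and no proper quotient of $\Z$ is free of positive rank.
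\end{proof}

\subsection{Cutting and twisting along arcs}

By an \emph{arc} we mean a properly embedded arc in $\Sigma$ which avoids nodes and corners. It is \emph{essential} if it does not cut off a disc. Parallel transport along an arc lets us compare the labels at its ends. We call the arc \emph{dual} if these are dual, \emph{parallel} if they are equal, and \emph{admissible} in either case. The preimage of an arc is a union of two solid tori whose meridians are the two labels. It is $S^3$ for a dual arc and $S^1\times S^2$ for a parallel arc.

To \emph{cut} a diagram along an admissible arc, cut $\Sigma$ along it and attach to each of its two copies a half-disc with constant local system. Extend the two adjacent sides around the half-disc until they meet. They meet in a new corner if the arc is dual, and smoothly if it is parallel. The result is one or two diagrams, the \emph{pieces}. If the arc is essential, the base of each piece has smaller first Betti number than $\Sigma$.

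A \emph{circle sum} along two disjoint circles in a possibly disconnected four-manifold is formed by removing their tubular neighbourhoods and identifying the two boundaries by an orientation-reversing isomorphism of sphere bundles. Up to isotopy there are four identifications. They differ by reversing the circle and by the Gluck twist $(\theta,z)\mapsto(\theta,R_\theta z)$ of $S^1\times S^2$, where $R_\theta$ is a rotation by $\theta$.

\begin{lemma}\label{L:cut}
Cut $\sB$ along an admissible arc, and let $X_i$ be the total spaces of the pieces.
\begin{enumerate}
\item If the arc is dual, then $X(\sB)\cong X_1\#X_2$ if it separates, and $X(\sB)\cong X_1\#(S^1\times S^3)$ otherwise. The product of the signs of the pieces is $-\eps(\sB)$.
\item If the arc is parallel, then $X(\sB)$ is obtained from the $X_i$ by a circle sum along two cores. The product of the signs of the pieces is $\eps(\sB)$.
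\end{enumerate}
Conversely, any two corners can be joined so as to reverse \emph{(1)}, and every circle sum along two cores arises from \emph{(2)}.
\end{lemma}

\begin{proof}
The preimage of each new half-disc is a four-ball in (1), and a tubular neighbourhood of a core in (2). This gives the diffeomorphisms. Choose vectors $a,b$ representing the labels at the two ends of the arc, with $a=b$ in (2). At one half-disc the boundary passes from $a$ to $b$, and at the other from $b$ to $a$. In (1) this contributes the factor $\scp{a,b}\scp{b,a}=-1$ to the product of the signs, and in (2) it contributes nothing.

For the converse, remove two half-discs, glue their frontiers, and glue the local systems by an orientation-preserving isomorphism $g$ which matches the labels. Such a $g$ exists because $SL(2,\Z)$ is transitive on slopes and on ordered pairs of dual slopes. In (2), the choices $\pm g$ and $\pm g\tau_a$ give the four identifications, since $-1$ reverses the core and $\tau_a$ acts as the Gluck twist.
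\end{proof}

Given a parallel arc with label $a$, we can also cut $\Lambda$ along it and reglue by $\tau_a^{2}$ or $\tau_a^{-2}$. We call this \emph{twisting} along the arc.

\begin{lemma}\label{L:twist}
Twisting changes neither $X(\sB)$ nor $\eps(\sB)$.
\end{lemma}

\begin{proof}
The total space is cut along $S^1\times S^2$ and reglued by $(\theta,z)\mapsto(\theta,R_{\pm2\theta}z)$. This map is isotopic to the identity because $\pi_1(SO(3))=\Z/2$. The signs are unchanged because $\tau_a$ fixes $a$.
\end{proof}

\section{Boundary Lefschetz fibrations over compact surfaces}\label{S:classification}

We begin with the simplest plain diagrams. Over the disc, $\Lambda$ is constant and there is one label, so the total space is $S^1\times S^3$.

Over the annulus, a plain diagram is given by two slopes $a,a'$ in $\Z^2$ and a monodromy $g\in SL(2,\Z)$ preserving each of them. The total space is the mapping torus of the map induced by $g$ on the union $L$ of two solid tori with meridians $a$ and $a'$. If $a\neq a'$, then $L$ is a lens space or $S^3$, and $g=\pm1$. If $a=a'$, then $g=\pm\tau_a^j$, and the total space is an $S^2$-bundle over the torus or the Klein bottle. In each case the two boundary components have the same sign, so $\eps(\sB)=1$.

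\begin{definition}[Lens sums]\label{D:lens sum}
We call these mapping tori \emph{blocks}. Their cores are the core circles of the two solid tori in the fibres $L$. A \emph{lens sum} is a connected manifold obtained from a finite disjoint union of blocks by any number of circle sums along pairwise disjoint cores.
\end{definition}

Note that $S^1\times S^3$ is a block. Blocks have vanishing Euler characteristic and signature, and so do lens sums, by additivity. Since $\chi+\sigma=2(1-b_1+b_2^+)$, we find that
\begin{equation}\label{eq:lens}
1-b_1+b_2^+=0\quad\text{for every blow-up of a lens sum.}
\end{equation}

We now reduce a general diagram to blocks and to diagrams over the disc. The first task is to remove the nodes.

\subsection{Blow-downs and nodal trades}

The two moves in the next lemma are known: see \cite{BCK} for the first and \cite{Sym,CKW} for the second. We include a proof which keeps track of the signs.

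\begin{lemma}\label{L:trade}
Suppose that an embedded path joins a node with label $v$ to a side with label $a$, avoiding the other nodes.
\begin{enumerate}
\item If $v=a$ along the path, then the node can be deleted, giving a diagram $\sB'$ with $X(\sB)\cong X(\sB')\#\CPbar$.
\item If $v$ and $a$ are dual along the path, then the node can be traded for a corner, giving a diagram $\sB'$ with $X(\sB)\cong X(\sB')$.
\end{enumerate}
Neither move changes the signs $\eps(Z)$, and every corner can be obtained from a node by \emph{(2)}.
\end{lemma}

\begin{proof}
Let $U$ be a half-disc neighbourhood of the path. Trivialise $\Lambda$ along the frontier of $U$. The boundary enters $U$ with the vector $a$ and leaves it with $b=\tau_v(a)$. In (1) we have $b=a$, and in (2) we have $\scp{a,b}=\scp{a,v}^2=1$. Let $\sB'$ agree with $\sB$ outside $U$ and have constant local system on $U$, with a corner from $a$ to $b$ in case (2). The signs are then unchanged. Any corner with $\scp{a,b}=1$ arises in this way, with $v=b-a$.

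The preimage of $U$ in $X(\sB)$ is obtained from the preimage $S^1\times D^3$ of a smaller half-disc by attaching a $2$-handle along $v$, with framing $-1$ relative to the fibre. In (1), $v$ is a circle of latitude in a sphere $\{\theta\}\times S^2$ and the fibre framing is the zero framing, so the preimage is $(S^1\times D^3)\#\CPbar$. In (2), $v$ meets $\{\theta\}\times S^2$ transversely in one point, so the preimage is a four-ball. The preimage of $U$ in $X(\sB')$ is $S^1\times D^3$ or a four-ball, respectively. As in Lemma~\ref{L:total space}, the way these are glued in does not matter.
\end{proof}

\subsection{Charts}

A \emph{triangle} in a lattice of rank two is a set of three pairwise dual slopes, such as $\{a,b,a+b\}$. Its \emph{edges} are its three pairs of slopes. Every dual pair is an edge of exactly two triangles, which we call \emph{adjacent}. We use the following standard facts about the Farey tessellation.
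\begin{itemize}
\item The triangles, joined according to adjacency, form a tree $T$.
\item The triangles containing a slope $a$ form a line in $T$, which $\tau_a$ translates by one step.
\item The stabiliser of a triangle in $PSL(2,\Z)$ has order three and permutes its edges cyclically.
\end{itemize}
Given a diagram, let $\Sigma^\circ$ be obtained from $\Sigma$ by removing small open discs around the nodes. We call the new boundary components \emph{node circles} and give them the labels of their nodes.

\begin{definition}[Charts]
A \emph{chart} is a compact properly embedded one-manifold $C\subset\Sigma^\circ$ avoiding the corners, together with a locally constant choice of triangle in $\Lambda_x$ for $x\in\Sigma^\circ\setminus C$, such that
\begin{enumerate}
\item the triangles on the two sides of $C$ are adjacent;
\item along each side and each node circle, the triangles contain the label;
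\item each node circle contains exactly one endpoint of $C$.
\end{enumerate}
The components of $C$ are called \emph{walls}, and those of its complement \emph{regions}.
\end{definition}

\begin{lemma}\label{L:chart}
Every diagram has a chart. In any chart:
\begin{enumerate}
\item the labels at the ends of a path in a region are equal or dual;
\item the monodromy along a loop in a region fixes the triangle of that region;
\item the monodromy along a closed wall is $\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a cell decomposition of $\Sigma^\circ$ in which the corners are vertices and each node circle contains one vertex. At each vertex choose a triangle, containing the labels present there. Along each $1$-cell, join the triangles at its ends by the shortest path in $T$, and mark one point for each step. On the boundary these paths stay in the line of the label, and on a node circle there is exactly one step.

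Around a $2$-cell we now see a closed path in a tree. If it is not constant, it crosses some edge of $T$ and immediately crosses back. Join the two corresponding marked points by an arc in the cell, cancel the two steps, and repeat. This produces a chart.

In (1) both labels belong to one triangle, and (2) holds by definition. A closed wall is two-sided, so its monodromy fixes two adjacent triangles. It therefore fixes a triangle and one of its edges, and is trivial in $PSL(2,\Z)$.
\end{proof}

The next result takes over the role played by Hayano's factorisation theorem in \cite{BCK}.

\begin{proposition}\label{P:nodes}
If a diagram has a node, then one of the moves of Lemma~\ref{L:trade} applies to it.
\end{proposition}

\begin{proof}
Choose a chart with the least possible number of closed walls. By Lemma~\ref{L:chart}(1), it is enough to find a region which meets both a node circle and $\del\Sigma$. Suppose that there is none, and let $R$ be a region meeting a node circle.

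As $R$ does not meet $\del\Sigma$, every non-closed wall bordering $R$ joins two node circles. Such a wall has $R$ on both sides, as one sees by going around either circle. There is at least one such wall; call it $u$. If no closed wall bordered $R$, then the closure of $R$ would be open and closed, and $R$ would meet $\del\Sigma$. So some closed wall $w$ borders $R$.

Let $\gamma\subset R$ be the boundary of a small neighbourhood of $u$ and its two node circles. The monodromy along $\gamma$ is a product of two right-handed Dehn twists. All such twists map to the same generator of the abelianisation $\Z/6$ of $PSL(2,\Z)$, so this product is not $\pm1$. It fixes the triangle of $R$, and hence permutes its edges cyclically.

Join $w$ to $u$ by an embedded path $\beta$ with interior in $R$ which crosses $\gamma$ once, and let $t$ be the triangle along $\beta$. Each of the two walls singles out an edge of $t$, the one shared with the triangle on its other side. Applying a Dehn twist about $\gamma$ to $\beta$ changes one of these edges relative to the other by the monodromy along $\gamma$. After at most two such twists the two edges agree. The same triangle $t'$ then lies beyond both ends of $\beta$.

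Now form the band sum of $w$ and $u$ along $\beta$, and assign $t'$ to the inside of the band. This gives a chart with fewer closed walls, a contradiction.
\end{proof}

Charts also provide arcs along which to cut.

\begin{lemma}\label{L:arcs}
Let $\sB$ be a diagram without nodes whose base is not a disc, and let $Z$ be a boundary component. Suppose that no essential admissible arc has an end on $Z$. Then the monodromy along $Z$ is $\pm1$.
\end{lemma}

\begin{proof}
Choose a chart. A wall with an end on $Z$ can be pushed into a region, so it is admissible and therefore cuts off a disc. As $\Sigma$ is not a disc, any two of these discs are nested or disjoint. Removing the maximal ones replaces $Z$ by a homotopic curve $Z'$, bordered by a single region $R$ which meets $Z$.

By hypothesis and Lemma~\ref{L:chart}(1), $R$ contains no essential arc with an end on $Z$. So $R$ meets no other component of $\del\Sigma$, and it is bounded by $Z'$ and by closed walls. It is also planar, since otherwise it would contain a non-separating arc with both ends on $Z$. The monodromy along $Z'$ is therefore a product of monodromies along closed walls, and these are $\pm1$.
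\end{proof}

\begin{lemma}\label{L:genus}
Let $\sB$ be a diagram without nodes whose base has positive genus. If the monodromy along every boundary component is $\pm1$, then there is a non-separating parallel arc.
\end{lemma}

\begin{proof}
The local system of trees $T$ extends over the closed surface obtained by capping off $\Sigma$ with discs. The construction of Lemma~\ref{L:chart} gives a chart on this surface, with no boundary conditions and only closed walls.

We claim that some non-separating simple closed curve has monodromy $\pm1$. If a wall is non-separating, we can take that wall. Otherwise some region contains a one-holed torus, on which the monodromy modulo $\pm1$ is a homomorphism $\Z^2\to\Z/3$. Its kernel contains a primitive class, which gives the curve.

Move this curve off the discs, and drag a point of it along an embedded path to a side of $\Sigma$. This opens it up into a non-separating parallel arc.
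\end{proof}

\subsection{The inductive step}

We now show that a single corner forces the total space to be standard.

\begin{proposition}\label{P:corner}
If $\sB$ has a corner and no nodes, then $X(\sB)$ is standard of rank $b_1(\Sigma)$.
\end{proposition}

\begin{proof}
We use induction on $b_1(\Sigma)$. If $\Sigma$ is a disc, then $X(\sB)$ has an effective torus action, and it is simply connected because the two labels at a corner generate the lattice. By Orlik and Raymond \cite{OR}, every closed simply connected four-manifold with such an action is standard.

Suppose that $\Sigma$ is not a disc, and let $Z$ be a boundary component with a corner. It is enough to find an essential dual arc, possibly after twisting. Indeed, each piece obtained by cutting along it has a corner and a base with smaller first Betti number, so Lemmas~\ref{L:cut} and~\ref{L:twist} complete the induction.

It is even enough to find an essential admissible arc with an end on $Z$. If such an arc is parallel, slide that end along its side and just past the next corner, moving away from the other end if both lie on the same side. This replaces one of the two labels by a dual slope, so the arc becomes dual.

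Assume then that there is no such arc. By Lemma~\ref{L:arcs}, the monodromy along $Z$ is $\pm1$. By Lemma~\ref{L:genus}, $Z$ is not the only boundary component. Let $a,b$ be the labels at a corner of $Z$. Choose an arc $\gamma$ which starts near this corner, on the side labelled $a$, and ends on another boundary component. Write the label at its far end as $xa+yb$, with $x$ and $y$ coprime.

Consider an arc which starts and ends on the side labelled $a$ and runs once around $Z$ inside a collar. It is parallel, because the monodromy along $Z$ is $\pm1$, and it cuts off a disc containing all the corners of $Z$. Twisting along it gives a diagram with an isomorphic local system. Under the isomorphism which is the identity outside the disc, each label on $Z$ is replaced by its image under $\tau_a^{\pm2}$, and the other labels are unchanged. With respect to the new labels at the corner, $(x,y)$ becomes $(x\pm2y,y)$, where we may choose the sign. Using the side labelled $b$ instead, we can pass to $(x,y\pm2x)$.

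One of these moves decreases $|x|+|y|$, unless $xy=0$ or $|x|=|y|$. As $x$ and $y$ are coprime, finitely many twists lead to $|y|\leq1$. The arc $\gamma$ is then admissible. It is essential because it joins different boundary components.
\end{proof}

\subsection{Fibrations without singular fibres}

It remains to study plain diagrams. By Lemma~\ref{L:cut} and Proposition~\ref{P:corner}, a plain diagram with a dual arc has a standard total space of rank $b_1(\Sigma)$.

We will use the following observation. Suppose that a plain diagram is cut along a parallel arc. Any arc in a piece can be isotoped off the new half-discs by sliding its ends along the boundary. So a dual arc, or a non-separating parallel arc, in a piece gives an arc of the same kind in the original diagram.

\begin{lemma}\label{L:trichotomy}
Every plain diagram has at least one of the following properties:
\begin{enumerate}
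\item[(i)] it has a dual arc;
\item[(ii)] it has a non-separating parallel arc;
\item[(iii)] its base is planar and its monodromy takes values in $\{\pm1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $b_1(\Sigma)$. Diagrams over the disc satisfy (iii). Suppose that $\Sigma$ is not a disc and that (i) and (ii) fail.

If there is an essential admissible arc, it is parallel and separating. Cut along it. Neither piece satisfies (i) or (ii), so both satisfy (iii), and then so does the original diagram.

If there is no such arc, all boundary monodromies are $\pm1$ by Lemma~\ref{L:arcs}, and $\Sigma$ is planar by Lemma~\ref{L:genus}. The boundary loops then generate $\pi_1(\Sigma)$, and (iii) follows.
\end{proof}

\begin{proposition}\label{P:lens}
If $\sB$ is plain and has no dual arc, then $X(\sB)$ is a lens sum.
\end{proposition}

\begin{proof}
If $b_1(\Sigma)\leq1$, the total space is a block. Suppose that $b_1(\Sigma)\geq2$. In case (ii) of Lemma~\ref{L:trichotomy}, cut along the non-separating arc. In case (iii) there are at least three boundary components. Cut along an arc which has both ends on one of them and encircles exactly one other; such an arc is parallel.

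In both cases the pieces have no dual arc, and their bases are not discs. We can therefore continue, choosing each arc disjoint from the half-discs already attached, until all bases are annuli. Now apply Lemma~\ref{L:cut}(2).
\end{proof}

Many lens sums are standard, although their diagrams have no dual arc. To recognise them we first allow one stabilisation.

\begin{lemma}\label{L:stabilise}
Let $\sB$ be plain. The result of surgery on a core, with either framing, is standard of rank $b_1(\Sigma)$. If $Q(\sB)=0$, then $X(\sB)\#S$ is standard of rank $b_1(\Sigma)$ for both $S^2$-bundles $S$ over $S^2$.
\end{lemma}

\begin{proof}
Let the core lie over a point with label $a$. At this point insert a short side with a label $b$ dual to $a$, creating two corners. The preimage of a surrounding half-disc changes from $S^1\times D^3$ to $D^2\times S^2$, so this is a surgery on the core. Replacing $b$ by $a+b$ changes the gluing by the Gluck twist and gives the other framing. Both results are standard by Proposition~\ref{P:corner}.

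If $Q(\sB)=0$, the core is null-homotopic by Lemma~\ref{L:pi1}. Homotopic embedded one-manifolds in a four-manifold are isotopic, so the core is isotopic to an unknot in a ball. The two surgeries therefore give the two manifolds $X(\sB)\#S$ \cite[Section 5.2]{GS}.
\end{proof}

Except over one base, the diagram itself supplies the summand $S$.

\begin{proposition}\label{P:free}
Let $\sB$ be plain, with $Q(\sB)=0$. If $\Sigma$ is not a pair of pants, or if $\sB$ has property \emph{(i)} or \emph{(ii)} of Lemma~\ref{L:trichotomy}, then $X(\sB)$ is standard of rank $b_1(\Sigma)$.
\end{proposition}

\begin{proof}
We have already dealt with case (i).

In case (ii), cut along a non-separating parallel arc with label $a$. Let $\sB_1$ be the resulting diagram, $X_1$ its total space, and $V_1$ the subsystem generated by its labels. Along the two copies of the arc, $V_1$ gives two subgroups of the lattice which contain $a$ and have the same index. A subgroup of $\Lambda/\Z a\cong\Z$ is determined by its index, so they coincide. Thus $V_1$ descends to a local subsystem on $\Sigma$ containing the labels, and $Q(\sB)=0$ implies $Q(\sB_1)=0$.

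The two cores along which the circle sum is taken are therefore null-homotopic in $X_1$. They are isotopic to unknots in disjoint balls, and their exterior is $X_1\#(S^2\times D^2)\#(S^2\times D^2)$. Identifying the two boundary components gives
\[
X(\sB)\cong X_1\#S\#(S^1\times S^3)
\]
for an $S^2$-bundle $S$ over $S^2$. This is standard of rank $b_1(\Sigma)$ by Lemma~\ref{L:stabilise}.

In case (iii), parallel transport of slopes does not depend on the path. The labels of the boundary components $Z_1,\dots,Z_k$ are then slopes $a_1,\dots,a_k$ in a single lattice $\Z^2$, which they generate. So $k\geq2$, and if $k=2$ there is a dual arc. We may therefore assume that $k\geq4$.

For $i\neq j$, an arc with both ends on $Z_j$ which encircles only $Z_i$ is parallel. Twisting along it replaces $a_i$ by $\tau_{a_j}^{\pm2}(a_i)$. It keeps the other labels and the monodromy, and the labels still generate. We use these moves to arrange that $a_1,a_2,a_3$ generate $\Z^2$.

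Two of the labels are independent modulo $2$, so after renumbering $d=\scp{a_1,a_2}$ is odd. For each prime $p$ dividing $d$, the vectors $a_1,a_2$ span a line $\ell_p\subset(\Z/p)^2$. Call $p$ \emph{bad} if $a_3\in\ell_p$. The first three labels generate $\Z^2$ exactly when no prime is bad. If $p$ is bad, choose $j\geq4$ with $a_j\notin\ell_p$, and let $N$ be the product of the other primes dividing $d$. Twisting $N$ times replaces $a_3$ by
\[
a_3+2N\scp{a_3,a_j}\,a_j .
\]
The coefficient is nonzero modulo $p$ and zero modulo the other primes dividing $d$. So $p$ is no longer bad, and no new bad prime appears. Repeating this removes all bad primes.

Now cut along an arc with both ends on $Z_1$ which encircles only $Z_k$. One piece, with total space $X_1$, has the labels $a_1,\dots,a_{k-1}$, so its group $Q$ vanishes. The other piece gives a block $X_2$. The circle sum is taken along a null-homotopic core of $X_1$, whose exterior is $X_1\#(S^2\times D^2)$. Hence $X(\sB)\cong X_1\#X_2'$, where $X_2'$ is the result of surgery on a core of $X_2$.

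By Lemma~\ref{L:stabilise}, $X_2'$ is standard of rank one. It has Euler characteristic $2$ and signature $0$, so $X_2'\cong(S^1\times S^3)\#S$ for an $S^2$-bundle $S$ over $S^2$. Applying Lemma~\ref{L:stabilise} to $X_1$ finishes the proof.
\end{proof}

\subsection{The classification}

The last ingredient concerns the signs.

\begin{lemma}\label{L:sign}
For every diagram, $\eps(\sB)=(-1)^{(\chi+\sigma)/2}$, where $\chi$ and $\sigma$ are the Euler characteristic and signature of $X(\sB)$.
\end{lemma}

\begin{proof}
Both sides are unchanged by the moves of Lemma~\ref{L:trade} and by twisting. Taking products over the pieces, both are unchanged by a cut along a parallel arc, and both change sign under a cut along a dual arc, which increases $\chi$ by two.

By the proofs of Propositions~\ref{P:nodes}, \ref{P:corner} and~\ref{P:lens}, these operations reduce any diagram to plain diagrams over the annulus and diagrams over the disc. For the former, both sides equal $1$. For the latter, turn all corners into nodes by Lemma~\ref{L:trade}. The formula is then the statement on co-orientability from \cite{BCK} quoted in the Introduction.
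\end{proof}

We can now prove our main theorem.

\begin{theorem}\label{T:main}
Let $f\colon X^4\to\Sigma^2$ be a boundary Lefschetz fibration and let $r=b_1(\Sigma)$. Then $X$ is diffeomorphic to one of the following manifolds:
\begin{enumerate}
\item $\#r(S^1\times S^3)\,\#m(S^2\times S^2)$ with $m\geq r-1$;
\item $\#r(S^1\times S^3)\,\#m\CP\,\#n\CPbar$ with $m+n\geq 2r-2$;
\item $W\#n\CPbar$, where $W$ is a lens sum.
\end{enumerate}
Each of the following conditions implies that $X$ is as in \emph{(1)} or \emph{(2)}:
\begin{enumerate}
\item[(a)] $f$ is relatively minimal and has a singular fibre;
\item[(b)] $1-b_1(X)+b_2^+(X)\neq0$;
\item[(c)] $\pi_1(X)$ is free and $\Sigma$ is neither a disc nor a pair of pants.
\end{enumerate}
The number of components of $\cD$ which are not co-orientable is congruent to $1-b_1(X)+b_2^+(X)$ modulo~$2$.
\end{theorem}

\begin{proof}
Blow down the $(-1)$-spheres in the fibres and pass to the diagram. Lemma~\ref{L:sign} gives the congruence. Remove the nodes one at a time, using Proposition~\ref{P:nodes}. We obtain
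\begin{equation}\label{eq:reduction}
X\cong X(\sB)\#n\CPbar,
\end{equation}
where $\sB$ has no nodes and its base is $\Sigma$, possibly with corners added.

If $\sB$ has a corner, or is plain with a dual arc, then $X$ is standard of rank $r$ by Proposition~\ref{P:corner}. Since $(S^2\times S^2)\#\CP\cong2\CP\#\CPbar$, and likewise with the opposite orientation, $X$ has the form (1) or (2). The inequalities there say that $\chi(X)\geq0$. In the remaining case, $X$ is as in (3) by Proposition~\ref{P:lens}.

Under condition (a), the first move must be a trade, and later moves do not remove corners. So $\sB$ has a corner. Condition (b) excludes case (3) by \eqref{eq:lens}. Under condition (c) we may assume that $\sB$ is plain. Then $Q(\sB)=0$ by Lemma~\ref{L:pi1}, and Proposition~\ref{P:free} applies.
\end{proof}

All our cuts can be reversed, which gives the converse. Joining corners is the connected sum construction of \cite{CKW}; what we add to it is control over the base and the signs.

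\begin{corollary}\label{C:realisation}
Every blow-up of a lens sum admits a boundary Lefschetz fibration.

Let $X$ be standard of rank $r$ with $\chi(X)\geq0$, and let $\Sigma$ have $b_1(\Sigma)=r$. Choose a set of components of $\del\Sigma$ whose cardinality is congruent to $1-r+b_2^+(X)$ modulo~$2$. Then there is a boundary Lefschetz fibration $X\to\Sigma$ for which $\cD$ fails to be co-orientable exactly over the chosen components. No other base occurs for $X$, except the disc when $X\cong(S^1\times S^3)\#n\CPbar$.
\end{corollary}

\begin{proof}
By Lemma~\ref{L:cut}, every lens sum is the total space of a plain diagram. We can then blow up regular points.

Write $X=Y\#r(S^1\times S^3)$, so that $\chi(Y)\geq2r$. The manifolds $S^4$, $\CP$, $\CPbar$ and $S^2\times S^2$ have toric diagrams over polygons with two, three, three and four corners. Joining corners gives a diagram for $Y$ over a polygon with $\chi(Y)$ corners.

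Let $\Sigma$ have genus $g$ and $k$ boundary components, so that $r=2g+k-1$. Join $r$ pairs of corners of the polygon by bands. Take $2g$ bands forming $g$ interlaced pairs, one pair after another, followed by $k-1$ bands which each join two consecutive corners. The new base is $\Sigma$, and the new total space is $X$ by Lemma~\ref{L:cut}.

Multiplying the gluing map of one band by $-1$ does not change the total space. It changes the signs of the boundary components along the two edges of the band, and has no effect if these components coincide. Consecutive sides of the polygon lie either on one boundary component or on the two edges of one band. Hence the graph whose vertices are the boundary components and whose edges are the bands is connected. We can therefore obtain every collection of signs whose product is the one prescribed by Lemma~\ref{L:sign}. Finally, turn the remaining corners into nodes.

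For the last claim, take any boundary Lefschetz fibration on $X$ and write $X$ as in \eqref{eq:reduction}. By Proposition~\ref{P:corner} and Lemma~\ref{L:pi1}, the base has first Betti number $r$, unless $\sB$ is a plain diagram over the disc.
\end{proof}

We return to generalized complex geometry.

\begin{corollary}
Let $X$ be a closed connected four-manifold with $1-b_1(X)+b_2^+(X)\neq0$. Then $X$ admits a boundary Lefschetz fibration over a given surface $\Sigma$ with co-orientable $\cD$ if and only if $X$ is standard of rank $b_1(\Sigma)$, $\chi(X)\geq0$, and $1-b_1(X)+b_2^+(X)$ is even. Every such fibration gives a stable generalized complex structure with type change locus $\cD$.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{T:main} and Corollary~\ref{C:realisation}. The interior of $\Sigma$ is obtained from discs around the critical values and one further disc by adding bands. Since the fibres are connected, local sections over the discs extend to a section over the interior. This is a properly embedded surface in $X\setminus\cD$ meeting a regular fibre once, so the fibre is nonzero in $H_2(X\setminus\cD;\R)$. Now apply \cite[Theorem 7.1]{CK}.
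\end{proof}

\begin{remark}
By the singularity trade theorem of \cite{CKW}, a four-manifold with a self-crossing boundary Lefschetz fibration also has an ordinary one. Allowing self-crossings therefore adds no manifolds to the list in Theorem~\ref{T:main}.
\end{remark}

\begin{remark}[The pair of pants]\label{R:pants}
Suppose that $X$ admits a boundary Lefschetz fibration and that $\pi_1(X)$ is free. Our results show that $X$ is standard, with one possible family of exceptions. These are the total spaces of plain diagrams over the pair of pants, with monodromy in $\{\pm1\}$, whose three labels generate $\Z^2$ although no two of them are dual, together with their blow-ups. When the monodromy is trivial, such a total space is the double of a weighted projective plane from which neighbourhoods of the three singular points have been removed.

For all these manifolds, $X\#(S^2\times S^2)$ is standard by Lemma~\ref{L:stabilise}. We do not know whether $X$ itself is always standard. The proof of Proposition~\ref{P:free} does not apply, because it uses three boundary components to make the cores null-homotopic and a fourth to supply the summand $S$.
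\end{remark}

\end{document}
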